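\documentclass{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\JJJ}{\mathcal{J}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\UC}{\mathcal{C}}
\newcommand{\ball}[2]{\mathrm{B}(#1,#2)}
\newcommand{\hdm}{\rho_{\mathrm H}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\ar}[1]{\mathrm{ar}(#1)}
\DeclareMathOperator{\range}{range}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{Digit Trees and Cauchy Names:\\ A Short Proof of Their Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

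\begin{document}

\maketitle

\begin{abstract}
Spreen represented the points of a digit space, as well as tuples, compact sets and uniformly continuous maps, by co-inductively defined trees. His main result is that these representations are equivalent to those of Type-Two Theory of Effectivity. We give a short proof of all four cases. It rests on one observation: the translation of Cauchy names of points into trees has a look-ahead that is known in advance. A compact set is then translated by running this algorithm on finitely many inputs for each level, and a modulus of continuity is obtained by running it on constant inputs. The decidability assumption of the original result is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

In Type-Two Theory of Effectivity~\cite{wei} a point of a metric space is given by a fast converging sequence of approximations. Exact real arithmetic, on the other hand, often works with streams of signed digits. Berger~\cite{be} obtained these streams as the realisers of a co-inductive predicate, and treated the uniformly continuous functions on $[-1,1]$ likewise by nesting an inductive definition in a co-inductive one. The realisers in the latter case are trees that read and write digits, closely related to the stream processors of Hancock, Pattinson and Ghani~\cite{hpg}.

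Berger and Spreen~\cite{bs} replaced the interval by a \emph{digit space}, a compact metric space covered by the ranges of finitely many contractions, and represented its compact subsets by trees. Spreen~\cite{sp} then admitted contractions with several arguments, so that the hyperspace $\KKK(X)$ becomes a digit space too. His main result is that the resulting trees carry the same information as the usual names. With $\CC$ for the co-inductive predicates, $\bA$ for approximability, and $\UC(X,Y)$ for the constructively uniformly continuous maps, it says that
\[
\bA_X = \CC_X, \qquad
\bA_{X_1 \times \cdots \times X_n} = \CC_{X_1 \times \cdots \times X_n}, \qquad
\bA_{\KKK(X)} = \CC_{\KKK(X)}, \qquad
\UC(X,Y) = \CC_{\FF(X,Y)}
\]
hold effectively for well-covering, decidable computable digit spaces $X, X_i, Y$ with approximable choice, the digits being unary in the third equation \cite[Theorems~5.16, 7.1, 7.2, 8.9, 9.11 and 10.10]{sp}.

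In \cite{sp} the second and third equations are deduced from the first by transferring each assumption to the product and to the hyperspace. For the fourth, a second dense subset is shown to be effectively equivalent to the given one, and a modulus of continuity is then built by a nested induction. The earlier treatment of compact sets \cite[Theorem~8.4]{bs} needs a separate argument, which Spreen describes as involved.

The aim of the present paper is to prove the four equations without these steps. We observe that the first $n$ levels of the tree of a point can be computed from a number of approximations that depends on $n$ only. This fact replaces both the transfer of assumptions to the hyperspace and the construction of the modulus. Decidability is not used. The new route also closes a gap, since approximable choice does not in general pass to the hyperspace (Example~\ref{ex-hyper}).

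Several ingredients are known. The co-recursion for points, and the strategy of reading until a digit can be written, are those of \cite{be,bs,sp}. Closed sets of streams are identified with trees in \cite[Section~4]{bs}. Describing a compact set by a finitely branching tree of Cauchy sequences goes back to Brouwer (cf.\ \cite{br}), and it is standard that nearby points have names with a long common prefix (cf.\ \cite{wei}). Look-ahead has been analysed for signed digit algorithms, e.g.\ by Schwichtenberg and Wiesnet~\cite{sw}. Our contribution is to use it to reduce the statements on sets and maps to the algorithm for points.

Sections~\ref{sec-comput} and~\ref{sec-tree} provide the definitions and the passage from trees to approximations. The algorithm for points is given in Section~\ref{sec-cauchy}. Products, compact sets and maps follow in Sections~\ref{sec-prod}, \ref{sec-compact} and~\ref{sec-ufun}. No result of \cite{be,bs,sp} is assumed.

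\section{Computable digit spaces}\label{sec-comput}

A \emph{computable metric space} $(X,\rho,Q)$ has an enumerated dense subset $Q$ of \emph{basic elements} whose distances can be computed to any precision. We write $\ball{x}{\varepsilon}$ for the open ball. Finite products carry the maximum metric, and their basic elements are the tuples of basic elements. A \emph{name} of $x \in X$ is a sequence $p \in Q^{\NN}$ with $\rho(x,p_n) < 2^{-n}$ for all $n$.

\begin{definition}\label{dn-map}
Let $X, Y$ be computable metric spaces and let $O \subseteq X$ be open. A map $f \colon O \to Y$ is \emph{computable} if one can compute from $\varepsilon \in \QQ_+$ some $\delta \in \QQ_+$, and from $\varepsilon$ and a basic $u \in O$ some basic $v \in Y$, such that
\[
f[O \cap \ball{u}{\delta}] \subseteq \ball{v}{\varepsilon}.
\]
\end{definition}

For $O = X$ this is the same information as that required in \cite{sp}, namely a modulus of continuity $\zeta$ and approximations to the values at basic elements (cf.\ \cite[Proposition~5.13]{sp}). In one direction take $\delta = \zeta(\varepsilon/2)$ and $v$ within $\varepsilon/2$ of $f(u)$. In the other, note that points closer than $\delta/2$ lie in a common ball $\ball{u}{\delta}$. Computable total maps are clearly closed under composition.

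\begin{definition}\label{dn-digit}
A \emph{computable digit space} $(X,D,Q)$ is a non-empty compact computable metric space with a finite set $D$ of computable contractions $d \colon X^{\ar{d}} \to X$, $\ar{d} \ge 1$, whose ranges cover $X$. These maps are the \emph{digits}. Let $O_d$ be the interior of $\range(d)$. The space is \emph{well-covering} if the sets $O_d$ cover $X$. It has \emph{approximable choice} if for each $d$ one can compute, from $\theta \in \QQ_+$ and a basic $u \in O_d$, a tuple $v^\theta_u \in Q^{\ar{d}}$ such that
\begin{enumerate}
\item[(A1)] $\rho(v^\theta_u, v^\eta_u) < \max\{\theta,\eta\}$;
\item[(A2)] $\rho(u,u') < \theta'$ implies $\rho(v^\theta_u, v^\theta_{u'}) < \theta$, where $\theta' \in \QQ_+$ is computed from $\theta$;
\item[(A3)] $\rho(\vec y, v^\theta_u) < \theta$ for some $\vec y$ with $d(\vec y) = u$.
\end{enumerate}
\end{definition}

The further assumption in \cite{sp} is that $\ball{u}{\theta} \subseteq \range(d)$ be \emph{decidable} for basic $u$ and rational $\theta$. For each space we fix a basic element $z$, a rational bound $M > 0$ on the diameter, and a rational contraction factor $q \in (0,1)$ common to all digits.

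\section{$D$-Trees}\label{sec-tree}

A \emph{$D$-tree} is an infinite ordered tree labelled with digits, in which a node labelled $d$ has $\ar{d}$ children. We write $[d;T_1,\ldots,T_{\ar{d}}]$ for the tree with root label $d$ and immediate subtrees $T_\kappa$. The two predicates to be compared are
\begin{align*}
\bA_X(x) \;&:\Leftrightarrow\; (\forall n \in \NN)(\exists u \in Q)\ \rho(x,u) < 2^{-n}, \\
\CC_X(x) \;&\overset{\nu}{=}\; (\exists d \in D)(\exists \vec y \in X^{\ar{d}})\ x = d(\vec y) \wedge (\forall \kappa)\, \CC_X(y_\kappa),
\end{align*}
where $\nu$ indicates the greatest fixed point. The realisers of $\bA_X(x)$ are the names of $x$. The realisers of $\CC_X(x)$ are the $D$-trees that \emph{represent} $x$. This means that the nodes can be \emph{decorated} with points so that the root carries $x$, and a node labelled $d$ carries the value of $d$ at the points of its children.

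As in \cite{sp}, inclusions between predicates are understood effectively: there is one algorithm that turns every realiser of the left-hand side into a realiser of the right-hand side, for the same object. Inputs are supplied as oracles. We give the algorithms directly instead of extracting them from formal derivations. They involve no unbounded search.

\begin{lemma}\label{lem-val}
Let $X$ be a non-empty compact computable metric space and $D$ a finite set of computable contractions $X^{\ar{d}} \to X$. Then every $D$-tree $T$ represents exactly one point $\val{T}$, and from the first $n$ levels of $T$ one can compute a basic $v$ with $\rho(\val{T},v) < 2Mq^n$. In particular, $\val{\cdot}$ is continuous and $\CC_X \subseteq \bA_X$.
\end{lemma}
\begin{proof}
The first $n$ levels of $T$ form a term in the digits. It defines a computable map with Lipschitz constant $q^n$; let $z_n(T)$ be its value at $(z,\ldots,z)$. Its range contains all $z_j(T)$ with $j \ge n$ and every point represented by $T$. These points are therefore at distance at most $Mq^n$ from $z_n(T)$. So $\val{T} := \lim_n z_n(T)$ exists, and $T$ represents no other point. Decorating each node with the limit for its subtree shows that $T$ represents $\val{T}$. Finally, compute $v$ within $Mq^n$ of $z_n(T)$.
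\end{proof}

\section{Equivalence with the Cauchy representation}\label{sec-cauchy}

Throughout this section, $(X,D,Q)$ is a well-covering computable digit space with approximable choice. The first assumption allows us to select a digit, and the second to remove it.

\begin{lemma}\label{lem-select}
There are $r \in \QQ_+$ and a procedure that, given $u \in Q$, finds a digit $d_u$ with $\ball{u}{2r} \subseteq O_{d_u}$.
\end{lemma}
\begin{proof}
By compactness, $X$ is covered by finitely many balls $\ball{c_i}{r_i}$ with $c_i \in Q$, $r_i \in \QQ_+$ and $\ball{c_i}{3r_i} \subseteq O_{d_i}$ for some digit $d_i$. By approximating the distances $\rho(u,c_i)$ we find an $i$ with $\rho(u,c_i) < 2r_i$. Then $\ball{u}{r_i} \subseteq O_{d_i}$. Take $d_u := d_i$ and $r := \min_i r_i/2$.
\end{proof}

The finite cover is a constant of the algorithm, just as the well-covering number $2r$ is in \cite{sp}. If that number and a decision procedure are supplied instead, $d_u$ is found by testing the digits. So no uniformity is lost.

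\begin{lemma}\label{lem-inverse}
For each digit $d$ there is a computable $s_d \colon O_d \to X^{\ar{d}}$ with $d(s_d(x)) = x$ for all $x \in O_d$.
\end{lemma}
\begin{proof}
Let $x \in O_d$, $\theta \in \QQ_+$, and let $u \in O_d$ be basic with $\rho(x,u) < \theta'$. By (A2) and (A1),
\[
\rho(v^\theta_u, v^\eta_{u'}) \le \rho(v^\theta_u, v^\theta_{u'}) + \rho(v^\theta_{u'}, v^\eta_{u'}) < 2\theta
\]
for all $\eta \le \theta$ and all basic $u'$ sufficiently close to $x$. Since $\theta$ is arbitrary, $v^\eta_{u'}$ has a limit $s_d(x)$ as $\eta \to 0$ and $u' \to x$. The same inequality gives $\rho(v^\theta_u, s_d(x)) \le 2\theta$. Hence Definition~\ref{dn-map} is satisfied with $\theta = \varepsilon/3$, $\delta = \theta'$ and $v = v^\theta_u$. By (A3), $\rho(d(v^\eta_{u'}),u') < \eta$, and so $d(s_d(x)) = x$.
\end{proof}

The next result is the basis of all that follows. Its point is that the bound $k$ depends neither on $x$ nor on the name.

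\begin{proposition}[\textbf{Bounded look-ahead}]\label{pn-look}
There are an algorithm $G$ and a computable function $k \colon \NN \to \NN$ such that, for every name $p$ of a point $x \in X$, the $D$-tree $G(p)$ represents $x$, and its first $n$ levels are computed from $p_0,\ldots,p_{k(n)}$ alone.
\end{proposition}
\begin{proof}
Fix $\ell$ with $2^{-\ell} \le r$. Choose a computable increasing $h \colon \NN \to \NN$ with $h(0) \ge \ell$ such that, for each of the finitely many maps $s_d$, the $\delta$ belonging to $\varepsilon = 2^{-n}$ is at least $2^{-h(n)}$.

Given $p$, put $d := d_{p_\ell}$. The point $x$ and all $p_j$ with $j \ge \ell$ lie in $\ball{p_\ell}{2r} \subseteq O_d$. So the procedure for $s_d$, applied to $2^{-n}$ and $p_{h(n)}$, returns a basic tuple $(p^1_n,\ldots,p^{\ar{d}}_n)$ at distance less than $2^{-n}$ from $s_d(x)$. Thus the sequences $p^\kappa$ are names of the components of $s_d(x)$. Define co-recursively
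\[
G(p) := [d; G(p^1),\ldots,G(p^{\ar{d}})].
\]
Since $x = d(s_d(x))$, the points named at the nodes form a decoration, and $G(p)$ represents $x$.

The root label needs only $p_\ell$, and the entries $0,\ldots,j$ of each $p^\kappa$ need only the entries $0,\ldots,h(j)$ of $p$. Hence we may take $k(0) := \ell$ and $k(n+1) := h(k(n))$.
\end{proof}

Together with Lemma~\ref{lem-val} this gives the first equation.

\begin{theorem}\label{thm-point}
For a well-covering computable digit space with approximable choice, $\bA_X = \CC_X$. That is, names and $D$-trees can be computably translated into each other.
\end{theorem}

\section{Products}\label{sec-prod}

Given digit spaces $(X_i,D_i,Q_i)$, $1 \le i \le n$, add dummy arguments so that all digits have the same arity. The digits of $X_1 \times \cdots \times X_n$ are the maps $\langle d_1,\ldots,d_n \rangle$ that apply $d_i \in D_i$ in the $i$-th component. They are computable contractions.

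\begin{theorem}\label{thm-prod}
For well-covering computable digit spaces $X_1,\ldots,X_n$ with approximable choice, $\bA_{X_1 \times \cdots \times X_n} = \CC_{X_1 \times \cdots \times X_n}$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem-val} turns trees into names. For the converse, note that dummy arguments change no range and preserve approximable choice: pad $v^\theta_u$ with copies of $z$. So we can apply Proposition~\ref{pn-look} to each component of a name. The $n$ resulting trees have the same shape. Superimposing their labels, and their decorations, gives a tree that represents the tuple.
\end{proof}

\section{The hyperspace of non-empty compact subsets}\label{sec-compact}

Let all digits of $(X,D,Q)$ be unary, so that $D$-trees are streams. The set $\KKK(X)$ of non-empty compact subsets of $X$ is compact under the Hausdorff metric $\hdm$. It is a computable metric space whose basic elements are the non-empty finite subsets of $Q$. Its digits are the maps
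\[
[d_1,\ldots,d_j](K_1,\ldots,K_j) := d_1[K_1] \cup \cdots \cup d_j[K_j],
\]
where $j \ge 1$ and $d_1,\ldots,d_j \in D$ are distinct. They contract by the factor $q$, and they are computable, as they can be evaluated on finite sets element by element.

\begin{theorem}\label{thm-compact}
For a well-covering computable digit space with approximable choice and unary digits, $\bA_{\KKK(X)} = \CC_{\KKK(X)}$.
\end{theorem}
\begin{proof}
Again Lemma~\ref{lem-val} turns trees into names. Conversely, let a name of $K$ be given. We form names for all points of $K$, apply $G$ to them, and merge the resulting streams.

Dropping three entries of the given name leaves finite sets $V_n$ with $\hdm(K,V_n) < 2^{-n-3}$. By approximating distances, draw edges from $V_n$ to $V_{n+1}$ such that $u$ is joined to $u'$ whenever $\rho(u,u') < 2^{-n-2}$, and only if $\rho(u,u') < 2^{-n-1}$. Let $P \subseteq \prod_n V_n$ be the set of infinite paths. As $\hdm(V_n,V_{n+1}) < 2^{-n-2}$, every finite path starting in $V_0$ extends to one in $P$.

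Each $p \in P$ converges to a point $x$, which lies in $K$ because $K$ is closed, and
\[
\rho(x,p_n) < \sum\nolimits_{j \ge n} 2^{-j-1} = 2^{-n}.
\]
Conversely, for $x \in K$, any choice of $p_n \in V_n$ with $\rho(x,p_n) < 2^{-n-3}$ is a path. Thus $P$ consists of names, and the points named are exactly those of $K$.

Let $W$ be the set of finite prefixes of the streams in $G[P]$. By Proposition~\ref{pn-look}, its words of length $n$ are computed by running $G$ on the finitely many paths $(p_0,\ldots,p_{k(n)})$. For $w \in W$ put
\[
K_w := \{\, \val{\alpha} \mid w\alpha \in G[P] \,\}.
\]
This set is non-empty. It is compact, because $P$ is compact and $G$ and $\val{\cdot}$ are continuous. For the empty word it equals $K$. If $wd_1,\ldots,wd_j$ are the children of $w$ in $W$, then $\val{d\alpha} = d(\val{\alpha})$ gives
\[
K_w = [d_1,\ldots,d_j](K_{wd_1},\ldots,K_{wd_j}).
\]
So the tree $W$, with $w$ labelled $[d_1,\ldots,d_j]$ and decorated with $K_w$, represents $K$.
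\end{proof}

The following example is not needed for the proofs. It shows that Theorem~\ref{thm-compact} is not an instance of Theorem~\ref{thm-point}: the inheritance claimed in \cite[Proposition~9.10]{sp} fails for the signed digits.

\begin{example}\label{ex-hyper}
Let $X = [-1,1]$ with the digits $d_a(x) = (x+a)/2$, $a \in \{-1,0,1\}$. For $-3/4 < t < 1/4$, the set $K_t = \{-3/4,\, t,\, 1/4\}$ lies in the interior of $\range([d_{-1},d_0])$. If $\KKK(X)$ had approximable choice, the proof of Lemma~\ref{lem-inverse} would give $K_t = L_t \cup L'_t$ with $L_t \subseteq [-1,0]$ and $L'_t \subseteq [-1/2,1/2]$ depending continuously on $t$. The distance from $t$ to $L_t$ is either $0$ or at least $\min\{t+3/4,\, 1/4-t\}$. By continuity it vanishes for all $t$ or for none. But it vanishes for $t < -1/2$ and not for $t > 0$.
\end{example}

\section{Uniformly continuous functions}\label{sec-ufun}

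Let $(X,D,Q_X)$ and $(Y,E,Q_Y)$ be computable digit spaces. Write $\FF(X,Y)$ for the set of all maps $X^m \to Y$ with $m \ge 0$, and $\UC(X,Y)$ for the computable ones, realised by the procedures of Definition~\ref{dn-map}. For $d \in D$ and $1 \le i \le m$, the map $d^{(i,m)} \colon X^{m+\ar{d}-1} \to X^m$ applies $d$ to the $\ar{d}$ arguments beginning with the $i$-th and keeps the others. For $F \subseteq \FF(X,Y)$, let $\JJJ(F)$ be the least set closed under the following rules.
\begin{itemize}
\item[(W)] If $e \in E$ and $f_1,\ldots,f_{\ar{e}} \in F$ have the same arity, then $\vec x \mapsto e(f_1(\vec x),\ldots,f_{\ar{e}}(\vec x))$ is in $\JJJ(F)$.\footnote{In \cite{sp} this map is written $e \circ (f_1 \times \cdots \times f_{\ar{e}})$. The $f_\kappa$ share the arguments in the proof of Proposition~10.8 there, and divide them in that of Proposition~10.9. Our proofs remain valid if division is allowed as well: in Proposition~\ref{pn-tocomp}, each child then receives its part of the list. Sharing must be allowed for the theorem to hold. Take $X$ as in Example~\ref{ex-hyper} and $Y = X^2$ with the binary digits $(y,y') \mapsto (d_a(y_1),d_b(y'_2))$. With division alone no digit of $x \mapsto (x,x)$ could ever be written, since one coordinate would have to be constant.}
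\item[(R)] If $f$ has arity $m$, $1 \le i \le m$, and $f \circ d^{(i,m)} \in \JJJ(F)$ for all $d \in D$, then $f \in \JJJ(F)$.
\end{itemize}
The predicate $\CC_{\FF(X,Y)}$ is the greatest fixed point of $\JJJ$.

A realiser of $\CC_{\FF(X,Y)}(f)$ is thus a tree with \emph{writing nodes}, labelled $e \in E$ and having $\ar{e}$ children, and \emph{reading nodes}, labelled with an index $i$ and having one child for each $d \in D$. Its nodes can be decorated with maps so that the root carries $f$ and each node is related to its children as in (W) or (R). Since $\JJJ$ is defined inductively, the tree is built from layers of finite \emph{blocks}, whose inner nodes read and whose leaves write.

\begin{proposition}\label{pn-totree}
If $Y$ is well-covering and has approximable choice, then $\UC(X,Y) \subseteq \CC_{\FF(X,Y)}$.
\end{proposition}
\begin{proof}
By co-induction it suffices to show that every computable $f \colon X^m \to Y$ is in $\JJJ(\UC(X,Y))$. Take $r$ and the maps $s_e$ from Lemmas~\ref{lem-select} and~\ref{lem-inverse} for $Y$. Let $\delta$ belong to $f$ and $\varepsilon = r$, and choose $n$ with $M_X q_X^n < \delta/2$.

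Using (R) once for each argument, from right to left, reduces the claim for $f$ to that for all maps $f \circ (d_1 \times \cdots \times d_m)$. After $n$ such rounds we are left with finitely many maps $g = f \circ t$, where $t$ is computable with Lipschitz constant $q_X^n$. Compute a basic $\vec u$ within $\delta/2$ of $t(z,\ldots,z)$. Then $\range(t) \subseteq \ball{\vec u}{\delta}$, so the procedure for $f$ yields a basic $v$ with $\range(g) \subseteq \ball{v}{r}$.

Select $e$ with $\ball{v}{2r} \subseteq O_e$. All values of $g$, and all approximations to them with error less than $r$, lie in $O_e$. Hence $s_e \circ g$ is computable, and so are its components. Since $g = e \circ (s_e \circ g)$, Rule~(W) applies.
\end{proof}

\begin{proposition}\label{pn-tocomp}
If $X$ is well-covering and has approximable choice, then $\CC_{\FF(X,Y)} \subseteq \UC(X,Y)$.
\end{proposition}
\begin{proof}
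Let $\tau$ realise $\CC_{\FF(X,Y)}(f)$. It transforms a list of $D$-trees into an $E$-tree, as follows. At a reading node with index $i$, move to the child given by the root label of the $i$-th tree, and replace that tree by its immediate subtrees. At a writing node, output its label and continue at every child with the current list. At each stage, evaluate the map decorating the current node at the points represented by the current list. Reading leaves this value unchanged, and at a writing node labelled $e$ it is $e$ applied to the values at the children. These values therefore decorate the output. So trees representing $\vec x$ are transformed into a tree representing $f(\vec x)$.

Given $\varepsilon$, choose $n$ with $2M_Y q_Y^n \le \varepsilon$, and let $N$ be the height of the finite tree formed by the first $n$ layers of blocks of $\tau$. The first $n$ levels of the output need only the first $N$ levels of the inputs. Put
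\[
\delta := 2^{-k(N)},
\]
with $k$ as in Proposition~\ref{pn-look}. For basic $\vec u$, every $\vec x \in \ball{\vec u}{\delta}$ has a name whose entries $0,\ldots,k(N)$ all equal $\vec u$. Feed this constant prefix componentwise to $G$, the result to $\tau$, and the $n$ levels so obtained to Lemma~\ref{lem-val}. We get a basic $v$, independent of $\vec x$, with $\rho(f(\vec x),v) < \varepsilon$. This is what Definition~\ref{dn-map} requires.
\end{proof}

The two propositions give the last equation.

\begin{theorem}\label{thm-fun}
For well-covering computable digit spaces $X$ and $Y$ with approximable choice, $\UC(X,Y) = \CC_{\FF(X,Y)}$.
\end{theorem}

\section{Conclusion}\label{sec-conc}

Theorems~\ref{thm-point}, \ref{thm-prod}, \ref{thm-compact} and~\ref{thm-fun} establish the equivalence of Spreen's tree representations with those of Type-Two Theory of Effectivity, without assuming decidability. Well-covering and approximable choice are used only to select and remove a digit in the underlying spaces, and never have to be verified for a product or a hyperspace. Theorem~\ref{thm-compact} and Proposition~\ref{pn-tocomp} depend on them only through Proposition~\ref{pn-look}. They therefore hold in every computable digit space, with unary digits in the former case, whose names can be translated into trees with a computable bound on the look-ahead.

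\end{document}
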